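\documentclass[reqno]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\csch}{csch}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\tG}{\widetilde{G}}
\newcommand{\tH}{\widetilde{H}}
\newcommand{\tD}{\widetilde{D}}
\newcommand{\tL}{\widehat{L}}
\newcommand{\tM}{\widehat{M}}
\newcommand{\tW}{\widehat{W}}
\newcommand{\hh}{\tfrac12}
\newcommand{\ds}{\,\mathrm{d}s}
\newcommand{\dt}{\,\mathrm{d}t}
\newcommand{\du}{\,\mathrm{d}u}
\newcommand{\dv}{\,\mathrm{d}v}
\newcommand{\dw}{\,\mathrm{d}w}
\newcommand{\dx}{\,\mathrm{d}x}
\newcommand{\dmu}{\,\mathrm{d}\mu(\lambda)}
\newcommand{\psum}{\sideset{}{'}\sum}

\allowdisplaybreaks
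\numberwithin{equation}{section}

\begin{document}

\title[Extremal functions]{A short proof of the Carneiro-Vaaler\\ theorem on extremal functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorems of Carneiro and Vaaler on extremal minorants and majorants of
exponential type for superpositions of the functions $e^{-\lambda|x|}$. We write the joint contribution of
two opposite interpolation nodes as a derivative with respect to the node. A convexity estimate then takes the
place of contour integration, and a single identity gives the sign of the error in both problems. The
underlying inequality of Graham and Vaaler is proved along the way. As a further application we derive
the corresponding inequality for the Gaussian.
\end{abstract}

\maketitle

\section{Introduction}

Given a real valued function $f$ on $\R$, the Beurling-Selberg problem asks for entire functions $G$ and $H$
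of exponential type at most $2\pi$, with $G \le f \le H$ on $\R$, that make the errors
\begin{equation*}
\int_{-\infty}^{\infty} \{f(x) - G(x)\}\dx \quad\text{and}\quad \int_{-\infty}^{\infty} \{H(x) - f(x)\}\dx
\end{equation*}
as small as possible. An entire function is called real if it maps $\R$ into $\R$. We write
$e(z) = e^{2\pi i z}$ and $\tW(t) = \int_{\R} W(x)e(-tx)\dx$.

The problem goes back to A.~Beurling, who solved it for $\sgn(x)$, and to A.~Selberg, who applied the solution
to the large sieve; see \cite{S} and \cite{V}. Graham and Vaaler \cite{GV} treated $e^{-\lambda|x|}$, where
$\lambda > 0$. Their minorant and majorant are
\begin{align}
L(\lambda, z) &= \Bigl(\frac{\cos \pi z}{\pi}\Bigr)^2 \sum_{a\in\Z+\frac12} e^{-\lambda|a|}
   \biggl\{\frac{1}{(z-a)^2} - \frac{\lambda\sgn(a)}{z-a}\biggr\},\label{defL}\\
M(\lambda, z) &= \Bigl(\frac{\sin \pi z}{\pi}\Bigr)^2 \sum_{a\in\Z} e^{-\lambda|a|}
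   \biggl\{\frac{1}{(z-a)^2} - \frac{\lambda\sgn(a)}{z-a}\biggr\}.\label{defM}
\end{align}
They also integrated the parameter $\lambda$ against a restricted class of finite measures.
Carneiro and Vaaler \cite{CV} extended this to all Borel measures $\mu$ on $(0,\infty)$ with
\begin{equation}\label{mu1}
0 < \int_0^{\infty} \frac{\lambda}{\lambda^2+1}\dmu < \infty.
\end{equation}
For such a measure put
\begin{equation}\label{deff}
f_{\mu}(x) = \int_0^{\infty} \bigl\{e^{-\lambda|x|} - e^{-\lambda}\bigr\}\dmu.
\end{equation}
This function is finite and smooth away from the origin, while $f_{\mu}(0) = \infty$ is allowed.
The candidate for the extremal minorant is the interpolation series
\begin{equation}\label{defG}
G_{\mu}(z) = \lim_{N\to\infty} \Bigl(\frac{\cos \pi z}{\pi}\Bigr)^2
  \sum_{\substack{a\in\Z+\frac12\\ |a|\le N}}
  \biggl\{\frac{f_{\mu}(a)}{(z-a)^2} + \frac{f_{\mu}'(a)}{z-a}\biggr\}.
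\end{equation}
Our purpose is to give a short proof of their main result, \cite[Theorem 1.1]{CV}.

\begin{theorem}[Carneiro and Vaaler]\label{thm1}
Let $\mu$ be a measure for which \eqref{mu1} holds.
\begin{itemize}
\item[(i)] The limit \eqref{defG} exists uniformly on compact subsets of $\C$, and $G_{\mu}$ is a real entire
function of exponential type at most $2\pi$.
\item[(ii)] If $x \ne 0$ is real, then $e^{-\lambda|x|} - L(\lambda,x)$ is a nonnegative, $\mu$-integrable
function of $\lambda$.
\item[(iii)] At every real $x$,
\begin{equation*}
0 \le f_{\mu}(x) - G_{\mu}(x) = \int_0^{\infty} \bigl\{e^{-\lambda|x|} - L(\lambda,x)\bigr\}\dmu.
\end{equation*}
\item[(iv)] The difference $f_{\mu} - G_{\mu}$ belongs to $L^1(\R)$, with
\begin{equation*}
\int_{-\infty}^{\infty} \{f_{\mu}(x) - G_{\mu}(x)\}\dx
  = \int_0^{\infty} \bigl\{\tfrac{2}{\lambda} - \csch\bigl(\tfrac{\lambda}{2}\bigr)\bigr\}\dmu.
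\end{equation*}
\item[(v)] At real $t \ne 0$ the Fourier transform of $f_{\mu} - G_{\mu}$ equals
\begin{equation*}
\int_0^{\infty} \frac{2\lambda}{\lambda^2+4\pi^2t^2}\dmu - \int_0^{\infty} \tL(\lambda,t)\dmu.
\end{equation*}
\item[(vi)] Every real entire function $\tG$ of exponential type at most $2\pi$ with $\tG \le f_{\mu}$ on $\R$
satisfies
\begin{equation*}
\int_{-\infty}^{\infty} \{f_{\mu}(x) - G_{\mu}(x)\}\dx \le \int_{-\infty}^{\infty} \{f_{\mu}(x) - \tG(x)\}\dx.
\end{equation*}
\item[(vii)] Equality holds in {\rm (vi)} precisely when $\tG = G_{\mu}$.
\end{itemize}
\end{theorem}

A majorant can exist only if $f_{\mu}(0)$ is finite, which amounts to the stronger condition
\begin{equation}\label{mu2}
0 < \int_0^{\infty} \frac{\lambda}{\lambda+1}\dmu < \infty.
\end{equation}
In this case put
\begin{equation}\label{defH}
H_{\mu}(z) = \lim_{N\to\infty} \Bigl(\frac{\sin \pi z}{\pi}\Bigr)^2
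  \biggl\{\sum_{|n|\le N} \frac{f_{\mu}(n)}{(z-n)^2} + \sum_{1\le|n|\le N} \frac{f_{\mu}'(n)}{z-n}\biggr\}.
\end{equation}
The same argument proves the companion result, \cite[Theorem 1.2]{CV}.

\begin{theorem}[Carneiro and Vaaler]\label{thm2}
Let $\mu$ be a measure for which \eqref{mu2} holds.
\begin{itemize}
\item[(i)] The limit \eqref{defH} exists uniformly on compact subsets of $\C$, and $H_{\mu}$ is a real entire
function of exponential type at most $2\pi$.
\item[(ii)] If $x$ is real, then $M(\lambda,x) - e^{-\lambda|x|}$ is a nonnegative, $\mu$-integrable
function of $\lambda$.
\item[(iii)] At every real $x$,
\begin{equation*}
0 \le H_{\mu}(x) - f_{\mu}(x) = \int_0^{\infty} \bigl\{M(\lambda,x) - e^{-\lambda|x|}\bigr\}\dmu.
\end{equation*}
\item[(iv)] The difference $H_{\mu} - f_{\mu}$ belongs to $L^1(\R)$, with
\begin{equation*}
\int_{-\infty}^{\infty} \{H_{\mu}(x) - f_{\mu}(x)\}\dx
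  = \int_0^{\infty} \bigl\{\coth\bigl(\tfrac{\lambda}{2}\bigr) - \tfrac{2}{\lambda}\bigr\}\dmu.
\end{equation*}
\item[(v)] At real $t \ne 0$ the Fourier transform of $H_{\mu} - f_{\mu}$ equals
\begin{equation*}
\int_0^{\infty} \tM(\lambda,t)\dmu - \int_0^{\infty} \frac{2\lambda}{\lambda^2+4\pi^2t^2}\dmu.
\end{equation*}
\item[(vi)] Every real entire function $\tH$ of exponential type at most $2\pi$ with $f_{\mu} \le \tH$ on $\R$
satisfies\footnote{The arXiv version of \cite{CV} prints these two integrals over $(0,\infty)$. This is a
misprint: if $\mu$ is the unit mass at $1$, the majorant $e^{-z} - e^{-1}$ has no error on that half line.}
\begin{equation*}
\int_{-\infty}^{\infty} \{H_{\mu}(x) - f_{\mu}(x)\}\dx \le \int_{-\infty}^{\infty} \{\tH(x) - f_{\mu}(x)\}\dx.
\end{equation*}
\item[(vii)] Equality holds in {\rm (vi)} precisely when $\tH = H_{\mu}$.
\end{itemize}
\end{theorem}

For example, $\mathrm{d}\mu = \lambda^{-1}\mathrm{d}\lambda$ gives $f_{\mu}(x) = -\log|x|$, a case due to Lerma
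\cite{L}. For $0<\sigma<2$ and $\sigma\ne1$, the measure $\lambda^{-\sigma}\mathrm{d}\lambda$ gives
$\Gamma(1-\sigma)\{|x|^{\sigma-1}-1\}$. Other values of the exponential type are reached by dilation.

The proof in \cite{CV} takes the inequality $L(\lambda,x) \le e^{-\lambda|x|} \le M(\lambda,x)$ from \cite{GV}.
It then represents the interpolation error by contour integrals, estimates them in half planes and strips, and
approximates $\mu$ by finite measures. Two more general approaches came later. Carneiro, Littmann and Vaaler
\cite{CLV} solve the problem for the Gaussian and integrate its parameter by means of the Paley-Wiener theorem
for distributions. That step needs a solved base case, and it produces the extremal function from its Fourier
transform instead of from the series \eqref{defG}. Carneiro and Littmann \cite{CL2}, \cite{CL3} interpolate at
the zeros of Laguerre-P\'olya functions and work in de Branges spaces. Their results cover weighted and
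multidimensional problems that we do not consider.

Our proof starts from the observation that the nodes $a$ and $-a$ together contribute a multiple of
\begin{equation*}
\frac{\partial}{\partial a}\biggl\{\frac{2af_{\mu}(a)}{z^2-a^2}\biggr\}
\end{equation*}
to the series. In section 2 we bound the sum of the absolute values of these terms, using only that $f_{\mu}$ is
convex and decreasing on $(0,\infty)$. This one estimate gives convergence, the exponential type, and the right
to integrate in $\lambda$ term by term. In section 3 we find the sign of the error, for both problems at once,
from the identity $\partial_a(ae^{-au}) = \partial_u(ue^{-au})$. We use no contour integrals, distributions or
approximating measures, and we assume no result about extremal functions. Apart from basic real and Fourier
analysis, we need only the partial fraction expansion of $\csc^2\pi z$ and the classical Paley-Wiener theorem,
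which is stated in section 4.

Several ingredients have earlier sources. Opposite nodes are already paired in \cite[section 2]{CV}, where the
paired term arises as a residue. Differentiating a divided difference with respect to the node, and then summing
over the nodes, is a device of \cite[section 2]{CLV}. Reading the sign of the error from a Laplace integral of a
monotone function goes back to \cite{GV}; see also \cite[section 3]{CL1} and \cite[section 2]{CV3}. The
arguments for parts (iv)--(vii) are the usual ones from \cite{GV}, \cite{V} and \cite{CV}, and are included for
completeness. What we add is the estimate of section 2 and the derivation in section 3.

\section{Growth estimates for the interpolation series}

We treat two cases together:
\begin{equation*}
\Lambda = \Z+\hh,\ \ E(z) = \cos\pi z, \qquad\text{or}\qquad \Lambda = \Z,\ \ E(z) = \sin\pi z.
\end{equation*}
Sums over $a$ run through points of $\Lambda$, and a prime means that the term $a=0$, if present, has weight
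$\frac12$. For a real function $F$ and a node $a \ge 0$ define
\begin{equation}\label{defT}
T_a(F,z) = \Bigl(\frac{E(z)}{\pi}\Bigr)^2
 \biggl\{\frac{F(a)}{(z-a)^2} + \frac{F(a)}{(z+a)^2} + \frac{F'(a)}{z-a} - \frac{F'(a)}{z+a}\biggr\},
\end{equation}
where the last two terms, which cancel, are omitted if $a=0$. Whenever the series converges, put
\begin{equation*}
\I(F,z) = \psum_{a\ge0} T_a(F,z).
\end{equation*}
Thus $\I(f_{\mu},z)$ is the series \eqref{defG} or \eqref{defH}, and $F(t) = e^{-\lambda t}$ gives
\eqref{defL} or \eqref{defM}. The partial fraction expansion
$\sum_{a\in\Lambda}(z-a)^{-2} = (\pi/E(z))^2$ says that
\begin{equation}\label{one}
\I(1,z) = 1.
\end{equation}

We need two other expressions for \eqref{defT}. The functions
\begin{equation*}
S_a(z) = \frac{\sin\pi(z-a)}{\pi(z-a)} = \pm\frac{E(z)}{\pi(z-a)}, \qquad a\in\Lambda,
\end{equation*}
are real entire, and
\begin{equation}\label{sinc}
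T_a(F,z) = F(a)\bigl\{S_a(z)^2 + S_{-a}(z)^2\bigr\} \pm 2aF'(a)S_a(z)S_{-a}(z).
\end{equation}
So each $T_a(F,z)$ is an even real entire function, and $\I(F,a) = F(|a|)$ for all $a\in\Lambda$. Secondly, since
$2a/(z^2-a^2) = (z-a)^{-1} - (z+a)^{-1}$, for $z\notin\Lambda$ and $F$ differentiable at $a$ we have
\begin{equation}\label{deriv}
T_a(F,z) = \Bigl(\frac{E(z)}{\pi}\Bigr)^2 \frac{\partial}{\partial a}\biggl\{\frac{2aF(a)}{z^2-a^2}\biggr\}.
\end{equation}

\begin{lemma}\label{growth}
Let $F\in C^2(0,\infty)$ be convex and nonincreasing, with $F(1)=0$. Then $\sum_{a>0}T_a(F,z)$ converges
uniformly on compact subsets of $\C$. There is an absolute constant $C$ such that, for all $z=x+iy$,
\begin{equation}\label{bound}
\sum_{a>0} |T_a(F,z)| \le C\,\bigl|F'(\hh)\bigr|\,(1+|z|)^4e^{2\pi|y|}.
\end{equation}
\end{lemma}

\begin{proof}
Let $Q_a(z) = E(z)/(z^2-a^2)$. Carrying out the differentiation in \eqref{deriv} gives
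\begin{equation*}
\tfrac{\pi^2}{2}\,T_a(F,z) = \{aF'(a)-F(a)\}E(z)Q_a(z) + 2F(a)z^2Q_a(z)^2.
\end{equation*}
We have $|E(z)| \le e^{\pi|y|}$ and $|E'(z)| \le \pi e^{\pi|y|}$. As $E(\pm a)=0$, it follows that
$|E(z)/(z\mp a)| \le \pi e^{\pi|y|}$, and so
\begin{equation*}
a^2|Q_a(z)| = \biggl|\frac z2\Bigl(\frac{E(z)}{z-a} + \frac{E(z)}{z+a}\Bigr) - E(z)\biggr|
  \le (1+\pi|z|)e^{\pi|y|}.
\end{equation*}
Hence
\begin{equation*}
|T_a(F,z)| \le 4c_a(1+|z|)^4e^{2\pi|y|}, \quad\text{where}\quad
c_a = \frac{|aF'(a)-F(a)|}{a^2} + \frac{|F(a)|}{a^4}.
\end{equation*}
Both assertions will follow once we show that $\sum_{a>0}c_a \le 21m$, where $m = |F'(\frac12)|$.

On $[\frac12,\infty)$ the derivative $F'$ is nondecreasing with values in $[-m,0]$. Therefore
$\int_{1/2}^{\infty}F''(t)\dt \le m$, and for $a\ge\frac12$ we have $|F(a)| \le m|a-1| \le ma$ and
\begin{equation*}
|aF'(a)-F(a)| = \biggl|\hh F'(\hh) - F(\hh) + \int_{1/2}^a tF''(t)\dt\biggr| \le m + \int_{1/2}^a tF''(t)\dt.
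\end{equation*}
Finally, $\sum_{a\ge t}a^{-2} \le t^{-2}+t^{-1} \le 3/t$ for $t\ge\frac12$. Interchanging sum and integral, we get
\begin{equation*}
\sum_{a>0}c_a \le m\sum_{a>0}\bigl(a^{-2}+a^{-3}\bigr) + 3\int_{1/2}^{\infty}F''(t)\dt \le 18m+3m.\qedhere
\end{equation*}
\end{proof}

The lemma applies in particular to $\phi_{\lambda}(t) = e^{-\lambda t} - e^{-\lambda}$. By \eqref{one},
\begin{equation}\label{shift}
\I(\phi_{\lambda},z) = \begin{cases} L(\lambda,z) - e^{-\lambda} & \text{if $\Lambda = \Z+\frac12$,}\\
   M(\lambda,z) - e^{-\lambda} & \text{if $\Lambda = \Z$.}\end{cases}
\end{equation}
Thus $L(\lambda,z)$ and $M(\lambda,z)$ are even real entire functions of $z$.

\section{The sign of the error}

Let $x>0$ and $x\notin\Lambda$. By \eqref{one}, the error $\I(F,x)-F(x)$ is the value at $x$ of the series formed
with $F$ minus the constant $F(x)$. So \eqref{deriv} gives
\begin{equation}\label{error}
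\I(F,x) - F(x) = 2\Bigl(\frac{E(x)}{\pi}\Bigr)^2 \psum_{a\ge0}
  \frac{\partial}{\partial a}\biggl\{a\,\frac{F(a)-F(x)}{x^2-a^2}\biggr\}
\end{equation}
for every $F$ that is differentiable on $\R$ and for which $\I(F,x)$ converges.

\begin{lemma}\label{sign}
For $\lambda>0$ and all real $x$ we have $L(\lambda,x) \le e^{-\lambda|x|} \le M(\lambda,x)$.
\end{lemma}

\begin{proof}
By evenness and continuity we may assume that $x>0$ and $x\notin\Lambda$. Take $F(t) = e^{-\lambda t}$. For
$a\ge0$, $a \ne x$, the quotient in \eqref{error} is a product of two Laplace transforms in the variable $a$:
\begin{equation*}
\frac{e^{-\lambda a}-e^{-\lambda x}}{x-a}\cdot\frac{1}{x+a}
 = \int_0^{\lambda} e^{-av-x(\lambda-v)}\dv \int_0^{\infty} e^{-(a+x)s}\ds
 = \int_0^{\infty} \rho(u)e^{-au}\du.
\end{equation*}
Here we have put $u=v+s$, and
\begin{equation*}
0 \le \rho(u) = \int_0^{\min\{u,\lambda\}} e^{-x(\lambda+u-2v)}\dv \le ue^{-x|u-\lambda|}.
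\end{equation*}
Now use the identity
\begin{equation*}
\frac{\partial}{\partial a}\bigl(ae^{-au}\bigr) = (1-au)e^{-au} = \frac{\partial}{\partial u}\bigl(ue^{-au}\bigr).
\end{equation*}
Since $\sum_{a\ge0}|1-au|e^{-au} \le 2\sum_{a\ge0}e^{-au/2} \le 2+4/u$, the bound on $\rho$ allows us to
differentiate and to sum under the integral sign. Then \eqref{error} becomes
\begin{equation}\label{laplace}
\I(F,x) - e^{-\lambda x} = 2\Bigl(\frac{E(x)}{\pi}\Bigr)^2 \int_0^{\infty} \rho(u)\,b'(u)\du,
\end{equation}
where
\begin{equation}\label{defb}
b(u) = u\psum_{a\ge0}e^{-au}
 = \begin{cases} \frac u2\csch\bigl(\frac u2\bigr) & \text{if $\Lambda = \Z+\frac12$,}\\[2pt]
   \frac u2\coth\bigl(\frac u2\bigr) & \text{if $\Lambda = \Z$.}\end{cases}
\end{equation}
On $(0,\infty)$ the first of these functions decreases and the second increases.
\end{proof}

\begin{remark}
The integral in \eqref{laplace} can be rewritten as
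\begin{equation*}
\hh\int_0^{\infty}\bigl\{b(\lambda+w) - b(|\lambda-w|)\bigr\}e^{-xw}\dw.
\end{equation*}
Representations of this shape are familiar; compare \cite[section 2]{CV3} for the two-sided problem. There the
formula is assembled from the truncated exponential, which is treated separately in two half planes.
Formula \eqref{error} removes the need for that step.
\end{remark}

\section{Fourier integrals}

\begin{lemma}\label{integrals}
For $\lambda>0$ the functions $L(\lambda,\cdot)$ and $M(\lambda,\cdot)$ belong to $L^1(\R)$, and their integrals
are $\csch(\lambda/2)$ and $\coth(\lambda/2)$, respectively.
\end{lemma}

\begin{proof}
The functions $S_a$, $a\in\Lambda$, are orthonormal in $L^2(\R)$, being the Fourier transforms of the
exponentials $e(at)$ restricted to $[-\frac12,\frac12]$. By \eqref{sinc}, the term $T_a(F,\cdot)$ therefore has
integral $2F(a)$ and $L^1$-norm at most $2|F(a)|+2a|F'(a)|$. For $F(t) = e^{-\lambda t}$ these norms are
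summable. So $\I(F,\cdot)$ is integrable, and by \eqref{defb} its integral is $2b(\lambda)/\lambda$.
\end{proof}

We use the Paley-Wiener theorem in the following form (see \cite{PP} and \cite[Theorem 19.3]{Rudin}).
If $W$ is entire of exponential type at most $2\pi$ and integrable on $\R$, then the continuous function $\tW$
vanishes for $|t|\ge1$, and $W(z) = \int_{-1}^1\tW(t)e(tz)\dt$. The next lemma is a standard consequence;
compare \cite[Lemma 4]{GV} and \cite[Theorem 9]{V}.

\begin{lemma}\label{sampling}
Let $W$ be entire of exponential type at most $2\pi$ and integrable on $\R$, with $W(a)\ge0$ for all
$a\in\Lambda$. Then
\begin{equation*}
\int_{-\infty}^{\infty} W(x)\dx = \sum_{a\in\Lambda}W(a).
\end{equation*}
If this sum is zero, and $W'$ vanishes at all but at most one point of $\Lambda$, then $W=0$.
\end{lemma}

\begin{proof}
After a translation, $\Lambda=\Z$ and the possible exceptional point is $0$. For $0\le t\le1$ put
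\begin{equation*}
A(t) = \tW(t)+\tW(t-1) \quad\text{and}\quad B(t) = t\tW(t)+(t-1)\tW(t-1).
\end{equation*}
For integers $n$ we then have
\begin{equation*}
W(n) = \int_0^1 A(t)e(nt)\dt \quad\text{and}\quad W'(n) = 2\pi i\int_0^1 B(t)e(nt)\dt.
\end{equation*}
The function $A$ is continuous, $A(0)=A(1)=\tW(0)$, and its Fourier coefficients are nonnegative. Fej\'er's
theorem and monotone convergence give $\tW(0) = \sum_n W(n)$.

If the sum is zero then $A=0$, and consequently $B=\tW$ on $[0,1]$. The hypothesis on $W'$ makes $B$ constant,
and $\tW(1)=0$. So $\tW$ vanishes on $[0,1]$, and since $A=0$ it vanishes on $[-1,0]$ too.
\end{proof}

\section{Proof of Theorem \ref{thm1}}

Take $\Lambda=\Z+\frac12$. By \eqref{mu1}, the function $\lambda^ke^{-c\lambda}$ is $\mu$-integrable whenever
$k\ge1$ and $c>0$. Also $|\phi_{\lambda}(t)| \le |t-1|\lambda e^{-\lambda\min\{t,1\}}$. Hence
$f_{\mu}(t) = \int_0^{\infty}\phi_{\lambda}(t)\dmu$ is finite for $t>0$ and may be differentiated repeatedly
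under the integral sign. In particular $f_{\mu}$ satisfies the hypotheses of Lemma \ref{growth}, and this
proves (i).

Next apply Lemma \ref{growth} to $\phi_{\lambda}$. For fixed $z$, the right side of \eqref{bound} is a constant
times $\lambda e^{-\lambda/2}$, which is $\mu$-integrable. Fubini's theorem and \eqref{shift} give
\begin{equation}\label{fubini}
G_{\mu}(z) = \sum_{a>0}\int_0^{\infty}T_a(\phi_{\lambda},z)\dmu
  = \int_0^{\infty}\bigl\{L(\lambda,z)-e^{-\lambda}\bigr\}\dmu
\end{equation}
for every complex $z$, the last integral being absolutely convergent. Subtracting \eqref{fubini} from
\eqref{deff} and using Lemma \ref{sign}, we obtain (ii) and (iii). This includes $x=0$, where both sides of the
identity in (iii) may be infinite.

The integrand in (iii) is nonnegative, so Tonelli's theorem and Lemma \ref{integrals} give the identity in (iv).
Its right side is finite because $\frac2\lambda-\csch(\frac\lambda2) = O(\min\{\lambda,\lambda^{-1}\})$. We may
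now multiply (iii) by $e(-tx)$ and apply Fubini's theorem. The Fourier transform of $f_{\mu}-G_{\mu}$ is thus the
absolutely convergent integral
\begin{equation*}
\int_0^{\infty}\biggl\{\frac{2\lambda}{\lambda^2+4\pi^2t^2} - \tL(\lambda,t)\biggr\}\dmu.
\end{equation*}
For $t\ne0$ the first term is $\mu$-integrable by \eqref{mu1}. Then so is the second, and (v) follows.

Let $\tG$ be as in (vi), and write $D = f_{\mu}-G_{\mu}$ and $\tD = f_{\mu}-\tG$. If the integral of $\tD$ is
infinite, the inequality in (vi) is strict. Otherwise $W = G_{\mu}-\tG = \tD-D$ is integrable. As $D$ vanishes on
$\Lambda$, we have $W(a) = \tD(a) \ge 0$ there, and Lemma \ref{sampling} gives
\begin{equation*}
\int_{-\infty}^{\infty}\tD(x)\dx - \int_{-\infty}^{\infty}D(x)\dx = \sum_{a\in\Lambda}\tD(a) \ge 0.
\end{equation*}
This is (vi). In case of equality, the nonnegative functions $D$ and $\tD$ both vanish on $\Lambda$. They are
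differentiable away from $0$, so their derivatives vanish on $\Lambda\setminus\{0\}$, and so does $W'$.
By Lemma \ref{sampling} we get $W=0$, which proves (vii). \qed

\section{Proof of Theorem \ref{thm2}}

Take $\Lambda=\Z$. Condition \eqref{mu2} implies \eqref{mu1}, so the terms with $a>0$ are handled as in
section 5. The one new term is
\begin{equation*}
\hh T_0(\phi_{\lambda},z) = \bigl(1-e^{-\lambda}\bigr)S_0(z)^2.
\end{equation*}
By \eqref{mu2} it is $\mu$-integrable, and its integral $f_{\mu}(0)S_0(z)^2 = \frac12T_0(f_{\mu},z)$ has
exponential type at most $2\pi$. This gives (i) and, in place of \eqref{fubini}, the absolutely convergent
integral
\begin{equation*}
H_{\mu}(z) = \int_0^{\infty}\bigl\{M(\lambda,z)-e^{-\lambda}\bigr\}\dmu.
\end{equation*}
Subtracting \eqref{deff}, which is now finite at every real $x$, and using Lemma \ref{sign}, we obtain (ii) and
(iii). Parts (iv) and (v) follow from Lemma \ref{integrals} as before, now with the bound
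$\coth(\frac\lambda2)-\frac2\lambda = O(\min\{\lambda,1\})$. For (vi) and (vii), repeat the last paragraph of
section 5 with $D = H_{\mu}-f_{\mu}$, $\tD = \tH-f_{\mu}$ and $W = \tH-H_{\mu}$. That argument gives no
information about $W'(0)$, but Lemma \ref{sampling} allows one exceptional node. \qed

\section{An application to the Gaussian}

Formula \eqref{error} also gives a quick derivation of the basic inequality of \cite{CLV}. Nothing above depends
on this section. The variable $x^2$ is used for the same purpose, by a different method, in \cite{CL3}.

\begin{theorem}[Carneiro, Littmann and Vaaler]
Let $F(t) = e^{-\pi\lambda t^2}$, where $\lambda>0$. On the real line we have $\I(F,x)\le F(x)$ if
$\Lambda=\Z+\frac12$, and $\I(F,x)\ge F(x)$ if $\Lambda=\Z$.
\end{theorem}

\begin{proof}
By \eqref{sinc} the series converges uniformly on $\R$, so we may again assume that $x>0$ and $x\notin\Lambda$.
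We have
\begin{equation*}
\frac{F(a)-F(x)}{x^2-a^2} = \pi\int_0^{\lambda} e^{-\pi va^2-\pi(\lambda-v)x^2}\dv
\end{equation*}
and $\partial_a\bigl(ae^{-\pi va^2}\bigr) = 2\sqrt v\,\partial_v\bigl(\sqrt v\,e^{-\pi va^2}\bigr)$. The absolute
values of these derivatives have sum $O(1+v^{-1/2})$, which is integrable on $(0,\lambda)$. Hence \eqref{error}
becomes
\begin{equation*}
\I(F,x)-F(x) = \frac{2E(x)^2}{\pi}\int_0^{\lambda} e^{-\pi(\lambda-v)x^2}\sqrt v\,\Theta'(v)\dv,
\qquad \Theta(v) = \sqrt v\sum_{a\in\Lambda}e^{-\pi va^2}.
\end{equation*}
Put $q = e^{-\pi/v}$, which increases with $v$. If $\Lambda=\Z$, Poisson summation shows that
$\Theta(v) = \sum_{n\in\Z}q^{n^2}$ is increasing. If $\Lambda=\Z+\frac12$, Poisson summation and Jacobi's triple
product identity \cite[Chapter XXI]{WW} show that
\begin{equation*}
\Theta(v) = \sum_{n\in\Z}(-1)^nq^{n^2} = \prod_{n=1}^{\infty}\bigl(1-q^{2n}\bigr)\bigl(1-q^{2n-1}\bigr)^2
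\end{equation*}
is decreasing.
\end{proof}

\end{document}
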